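\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[Hankel determinants and the Dahmen--Beukers conjecture]{A short proof of the Dahmen--Beukers conjecture\\ by Hankel determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Dahmen--Beukers formula for the number of integral Lam\'e equations with dihedral monodromy group $D_N$, and of the formula
\[
v_\infty(M_{n,N})=a_n\phi(N)+b_n\phi(N/2)
\]
for the vanishing order of the associated modular form. Both were first proved by Chen, Kuo and Lin. Our main observation is that the pre-modular form $Z^{(n)}_{r,s}(\tau)$ of Lin and Wang is an explicit Hankel determinant of size $\lceil n/2\rceil$. One residue computation shows that its zeros are simple, and its order at infinity comes from a Gram determinant or a Vandermonde determinant. The proof uses no Painlev\'e equation, dessins d'enfants or spherical geometry, and no induction on $n$.
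\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to count the integral Lam\'e equations with a given finite monodromy group using only classical function theory and linear algebra. The answer was conjectured by Dahmen and Beukers \cite{Dahmen0}. Chen, Kuo and Lin \cite{CKL} established it in the form of a statement about modular forms, which we recall first.

Let $n\ge1$ and $N\ge3$ be integers, and put
\[
\cQ(N):=\left\{\left(\tfrac{k_1}{N},\tfrac{k_2}{N}\right)\ \middle|\ 0\le k_1,k_2<N,\ \gcd(k_1,k_2,N)=1\right\}.
\]
Write $\Psi(N):=\#\cQ(N)$, and let $\phi$ be Euler's function, with $\phi(N/2):=0$ for odd $N$. Let $Z^{(n)}_{r,s}(\tau)$ be the pre-modular form of Lin and Wang \cite{LW} (see \S\ref{ss-LW} for the definition). We denote by $v_\infty$ the order in $q=e^{2\pi i\tau}$ at $q=0$, and set
\[
M_{n,N}(\tau):=\prod_{(r,s)\in\cQ(N)}Z^{(n)}_{r,s}(\tau).
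\]

\begin{theorem}\label{thm-order}
For all $n\ge1$ and $N\ge3$,
\[
v_\infty(M_{n,N})=a_n\phi(N)+b_n\phi(N/2),
\]
where $a_{2m}=a_{2m+1}=m(m+1)/2$ and $b_{2m-1}=b_{2m}=m^2$.
\end{theorem}

In what follows $\tau$ lies in the upper half plane $\HH$, $\Lambda_\tau=\Z+\Z\tau$ and $E_\tau=\C/\Lambda_\tau$. The Weierstrass functions of $\Lambda_\tau$ are $\wp,\zeta,\sigma$, and $\eta_1,\eta_2$ are the quasi-periods of $\zeta$ along $\omega_1=1$, $\omega_2=\tau$. Thus
\begin{equation}\label{legendre}
\sigma(z+\omega_k)=-e^{\eta_k(z+\omega_k/2)}\sigma(z),\qquad \tau\eta_1-\eta_2=2\pi i.
\end{equation}
A prime means $\partial/\partial z$ and a dot means $\partial/\partial\tau$.

\subsection{Integral Lam\'e equations and the counting formula}

The integral Lam\'e equation of index $n$ is
\begin{equation}\label{lame}
y''=[n(n+1)\wp(z)+B]\,y,\qquad B\in\C.
\end{equation}
In the variable $x=\wp(z)$ it takes the algebraic form
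\begin{equation}\label{lame-alg}
(4x^3-g_2x-g_3)\frac{d^2y}{dx^2}+\Big(6x^2-\frac{g_2}{2}\Big)\frac{dy}{dx}-[n(n+1)x+B]\,y=0.
\end{equation}
Such an equation is given by a lattice $\Lambda$ and a number $B$. The equations given by $(\Lambda,B)$ and $(\alpha\Lambda,\alpha^{-2}B)$, $\alpha\in\C^*$, differ by a rescaling of $x$ and are called \emph{scalar equivalent}. Let $L_n(N)$ be the number of equivalence classes for which the monodromy group of \eqref{lame-alg} is the dihedral group $D_N$ of order $2N$. The Dahmen--Beukers conjecture \cite[Conjecture 73]{Dahmen0} is the following statement.

\begin{theorem}\label{thm-count}
For all $n\ge1$ and $N\ge3$,
\[
L_n(N)=\frac12\left(\frac{n(n+1)\Psi(N)}{24}-a_n\phi(N)-b_n\phi(N/2)\right)+\frac23\,\varepsilon_n(N),
\]
where $\varepsilon_n(N)=1$ if $N=3$ and $n\equiv1\bmod 3$, and $\varepsilon_n(N)=0$ otherwise.
\end{theorem}

Dahmen \cite{Dahmen0,Dahmen} proved this for $n\le3$ and for $4\mid N$, using his count of projective monodromy groups by dessins d'enfants. Chou \cite[Appendix A]{LW} added the case $n=4$. Two approaches have settled the general case. Chen, Kuo and Lin \cite{CKL} combine Dahmen's count with an inductive analysis of Okamoto transformations of the Painlev\'e VI equation. Wu \cite{Wu} (see also Chou, Wang and Wu \cite{CWW1}) reduces Theorem \ref{thm-count} to a count of lattice points. His deduction is short, but its input is the classification of spherical tori by Eremenko, Mondello and Panov \cite{EMP}, and it does not treat Theorem \ref{thm-order}.

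Our proof of Theorem \ref{thm-count} needs no earlier result on Lam\'e equations. Besides basic facts on elliptic functions, it quotes only the valence formula and a classical integral for Bernoulli polynomials. The same argument gives Theorem \ref{thm-order}, for which we also quote the construction of $Z^{(n)}_{r,s}$.

\subsection{Hankel determinants}

We always assume
\begin{equation}\label{standing}
(r,s)\in\C^2\setminus\tfrac12\Z^2,\qquad p:=r+s\tau\notin\Lambda_\tau .
\end{equation}
For real $(r,s)$ the second condition follows from the first. Define $\mu_k=\mu_k(r,s;\tau)$ by the Laurent expansion of the Kronecker function
\begin{equation}\label{Phi}
\Phi(z):=e^{(r\eta_1+s\eta_2)z}\,\frac{\sigma(p-z)}{\sigma(p)\sigma(z)}=\frac1z-\sum_{k\ge0}\mu_k\frac{z^k}{k!}.
\end{equation}
Each $\mu_k$ is holomorphic in $\tau$, and $\mu_0$ is the Hecke form
\[
Z_{r,s}(\tau):=\zeta(r+s\tau)-r\eta_1-s\eta_2 .
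\]
Let
\[
I_n:=\{j\in\Z\mid 0\le j\le n-1,\ j\equiv n-1\bmod 2\}.
\]
This set has $\lceil n/2\rceil$ elements, and
\begin{equation}\label{weight}
\sum_{j\in I_n}(2j+1)=\frac{n(n+1)}2 .
\end{equation}
The object of our study is
\[
H:=(\mu_{j+k})_{j,k\in I_n},\qquad \Delta^{(n)}_{r,s}(\tau):=\det H .
\]

\begin{theorem}\label{thm-det}
Let $h_n:=\det\big(\frac1{j+k+1}\big)_{j,k\in I_n}$. Then $h_n>0$ and
\[
\Delta^{(n)}_{r,s}(\tau)=h_n\,Z^{(n)}_{r,s}(\tau).
\]
\end{theorem}

For instance, $Z^{(1)}_{r,s}=\mu_0$, $Z^{(2)}_{r,s}=3\mu_2$, and
\[
Z^{(3)}_{r,s}=\tfrac{45}{4}(\mu_0\mu_4-\mu_2^2),\qquad
Z^{(4)}_{r,s}=\tfrac{525}{4}(\mu_2\mu_6-\mu_4^2).
\]
The count rests on two properties of the determinant. We prove them directly, without using Theorem \ref{thm-det}.

\begin{theorem}\label{thm-simple}
For $(r,s)\in\R^2\setminus\frac12\Z^2$, every zero of $\Delta^{(n)}_{r,s}$ in $\HH$ is simple.
\end{theorem}

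\begin{theorem}\label{thm-asymp}
Let $(r,s)\in\R^2\setminus\frac12\Z^2$ with $0\le s<1$. There is a constant $C\ne0$ such that, as $\operatorname{Im}\tau\to\infty$,
\[
\Delta^{(n)}_{r,s}(\tau)=(C+o(1))\,q^{v},\qquad
v=\begin{cases}a_n&\text{if }s=0,\\ b_n/2&\text{if }s=\frac12,\\ 0&\text{otherwise.}\end{cases}
\]
Here and below $q^v:=e^{2\pi iv\tau}$.
\end{theorem}

\begin{remark}
The plan of multiplying over torsion points and applying the valence formula is Dahmen's \cite[Lemma 65]{Dahmen0}. For $Z^{(n)}_{r,s}$, the simplicity of the zeros and the cusp orders at torsion points are due to \cite{CKL}, as is the idea of proving simplicity independently of the count. Writing a solution of \eqref{lame} as a combination of derivatives of $\Phi$ is the Hermite--Krichever ansatz; see \cite{Maier,Takemura}. The Fourier expansion of $\Phi$ is Kronecker's (see \cite{Weil}), and \eqref{heine} below is Heine's formula for a moment determinant. Determinants of Hankel type are also familiar as tau functions of isomonodromic deformations; see e.g.\ \cite{DLR,IMT}.

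What we add is that the ansatz need not be substituted into the equation. A parity condition at $z=0$ suffices, and it gives a \emph{symmetric} linear system in which $B$ does not appear. To our knowledge Theorem \ref{thm-det} is new.
\end{remark}

In \S\ref{sec-2} we relate the kernel of $H$ to Lam\'e equations and prove Theorem \ref{thm-det}. In \S\ref{sec-3} we deduce Theorems \ref{thm-order} and \ref{thm-count} from Theorems \ref{thm-simple} and \ref{thm-asymp}. These two are proved in \S\ref{sec-4} and \S\ref{sec-5}.

\section{Hankel determinants and pre-modular forms}\label{sec-2}

\subsection{Connection between $\Delta^{(n)}_{r,s}$ and the Lam\'e equation}

The potential in \eqref{lame} is even, and the exponents $-n$ and $n+1$ at $z=0$ differ by an odd integer. The Frobenius recursion, which runs in steps of two, therefore gives a basis of solutions
\begin{equation}\label{frob}
z^{-n}f_1(z^2),\qquad z^{n+1}f_2(z^2),
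\end{equation}
with $f_1,f_2$ holomorphic at $0$. In particular, all solutions are meromorphic on $\C$.

We say that a meromorphic function $y$ on $\C$ has \emph{type} $(r,s)$ if its poles lie in $\Lambda_\tau$ and
\begin{equation}\label{type}
y(z+1)=e^{-2\pi is}y(z),\qquad y(z+\tau)=e^{2\pi ir}y(z).
\end{equation}
By \eqref{legendre}, every function of the form
\begin{equation}\label{product}
e^{(r\eta_1+s\eta_2)z}\prod_{l=1}^m\frac{\sigma(z-p_l)}{\sigma(z)},\qquad p_1+\dots+p_m=r+s\tau,
\end{equation}
has type $(r,s)$. Hence so do $\Phi$ and its derivatives.

\emph{A function of type $(r,s)$ is determined by its polar part at $0$.} Indeed, if $y$ has no pole at $0$, then $y/\Phi$ is an elliptic function with at most one simple pole on $E_\tau$. It is therefore constant, and it vanishes at $0$.

For $c=(c_j)\in\C^{I_n}$ put $y_c:=\sum_{j\in I_n}c_j\Phi^{(j)}$. By \eqref{Phi},
\begin{equation}\label{yc}
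y_c(z)=(-1)^{n-1}\sum_{j\in I_n}\frac{j!\,c_j}{z^{j+1}}-\sum_{k\ge0}\Big(\sum_{j\in I_n}\mu_{j+k}c_j\Big)\frac{z^k}{k!}.
\end{equation}
For any function $y$ write $y^*(z):=(-1)^ny(-z)$. Then $y_c^*$ has type $(-r,-s)$ and the same polar part at $0$ as $y_c$, and
\begin{equation}\label{parity}
y_c-y_c^*=-2\sum_{k\in I_n}(Hc)_k\frac{z^k}{k!}+O(z^{n+1}).
\end{equation}

\begin{lemma}\label{lem-key}
A function $y\ne0$ of type $(r,s)$ solves \eqref{lame} for some $B$ if and only if $y=y_c$ with $Hc=0$. In that case $c_{n-1}\ne0$, and the Wronskian
\[
\cW:=y'y^*-y(y^*)'
\]
is a nonzero constant.

Consequently, $\Delta^{(n)}_{r,s}(\tau)=0$ if and only if \eqref{lame} has a nonzero solution of type $(r,s)$ for some $B$. When this happens, $\dim\ker H=1$ and $B$ is unique.
\end{lemma}

\begin{proof}
Let $y$ solve \eqref{lame}. By \eqref{frob}, its polar part involves only the powers $z^{-j-1}$ with $j\in I_n$, so $y=y_c$ for some $c$. Also $y-y^*=O(z^{n+1})$ by \eqref{frob}. Hence $Hc=0$ by \eqref{parity}.

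Conversely, let $y=y_c\neq0$ with $Hc=0$, so that $u:=y-y^*=O(z^{n+1})$. Since $(r,s)\notin\frac12\Z^2$, the functions $y$ and $y^*$ have different multipliers, and so $\cW\not\equiv0$. The function $\cW$ is elliptic and holomorphic off $\Lambda_\tau$. At $0$ we have
\[
\cW=yu'-y'u,\qquad y=O(z^{-n}),\quad u=O(z^{n+1}),
\]
so $\cW$ is holomorphic there too. Thus $\cW$ is a nonzero constant. The same formula now shows that the pole of $y$ has order exactly $n$, that is, $c_{n-1}\ne0$.

Since $\cW'=0$, the elliptic function $V:=y''/y$ equals $(y^*)''/y^*$, and so is even. It is holomorphic off $\Lambda_\tau$, because $\cW\neq0$ prevents $y$ and $y^*$ from having a common zero. Near $0$ it is $n(n+1)z^{-2}+O(1)$. Therefore $V=n(n+1)\wp+B$ for a constant $B$.

Finally, $c\mapsto c_{n-1}$ is injective on $\ker H$. So $y$ is unique up to a constant factor, and it determines $B$.
\end{proof}

\subsection{The pre-modular form of Lin and Wang}\label{ss-LW}

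This subsection is not needed for Theorem \ref{thm-count}. The Lam\'e curve $Y_n(\tau)$ consists of the unordered $n$-tuples $\boldsymbol p=\{p_1,\dots,p_n\}$ of points of $E_\tau\setminus\{0\}$ for which
\[
y_{\boldsymbol p}(z):=e^{z\sum_l\zeta(p_l)}\prod_{l=1}^n\frac{\sigma(z-p_l)}{\sigma(z)}
\]
solves \eqref{lame} for some $B$; see \cite{CLW}. Put $\boldsymbol z_n(\boldsymbol p):=\zeta(\sum_lp_l)-\sum_l\zeta(p_l)$. Let $W_n(X;p,\tau)$ be the minimal polynomial of $\boldsymbol z_n$ over the function field of $E_\tau$, with respect to the map $\boldsymbol p\mapsto p=\sum_lp_l$. By definition,
\[
Z^{(n)}_{r,s}(\tau):=W_n(Z_{r,s}(\tau);r+s\tau,\tau).
\]
We use the following part of this construction.

\begin{theoremA}[{\cite[Theorem 3.2]{LW}}]
$W_n$ is monic of degree $n(n+1)/2$ in $X$, with coefficients in $\mathbb Q[g_2,g_3,\wp(p),\wp'(p)]$. For each $\tau$ and all but finitely many $p\in E_\tau$, its roots are distinct, and each is of the form $\boldsymbol z_n(\boldsymbol p)$ with $\boldsymbol p\in Y_n(\tau)$ and $\sum_lp_l=p$.
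\end{theoremA}

\begin{proof}[Proof of Theorem \ref{thm-det}]
We have $h_n>0$, since $h_n$ is the Gram determinant of the monomials $x^j$, $j\in I_n$, in $L^2(0,1)$.

Fix $\tau$. By \eqref{legendre} we may use $p=r+s\tau$ and $X=Z_{r,s}(\tau)$ as coordinates in place of $(r,s)$. Then $\Phi$ is $e^{-Xz}$ times a function $z^{-1}+O(1)$ that does not depend on $X$. So for even $k$ the coefficient $\mu_k$ is a polynomial in $X$ with leading term $X^{k+1}/(k+1)$. By \eqref{weight}, $\Delta^{(n)}_{r,s}$ is a polynomial in $X$ with leading term $h_nX^{n(n+1)/2}$.

Take $p\notin\frac12\Lambda_\tau$ outside the exceptional set of Theorem A, and let $X=\boldsymbol z_n(\boldsymbol p)$ be a root of $W_n$. Choose representatives $p_l\in\C$ with $\sum_lp_l=p$. Then $\sum_l\zeta(p_l)=\zeta(p)-X=r\eta_1+s\eta_2$. Thus $y_{\boldsymbol p}$ has the form \eqref{product}, and Lemma \ref{lem-key} gives $\Delta^{(n)}_{r,s}=0$. The polynomials $\Delta^{(n)}_{r,s}$ and $h_nW_n$ therefore have the same leading term and share $n(n+1)/2$ distinct roots, so they are equal. By continuity this holds for all $p\notin\Lambda_\tau$.
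\end{proof}

\section{Proof of the Dahmen--Beukers conjecture}\label{sec-3}

Here we take Theorems \ref{thm-simple} and \ref{thm-asymp} for granted. Put
\[
\widetilde M(\tau):=\prod_{(r,s)\in\cQ(N)}\Delta^{(n)}_{r,s}(\tau).
\]
The set $\cQ(N)$ contains $\phi(N)$ pairs with $s=0$ and $2\phi(N/2)$ pairs with $s=\frac12$. So Theorem \ref{thm-asymp} gives
\begin{equation}\label{vinf}
v_\infty(\widetilde M)=a_n\phi(N)+b_n\phi(N/2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-order}]
By Theorem \ref{thm-det}, $\widetilde M=h_n^{\Psi(N)}M_{n,N}$. Now apply \eqref{vinf}.
\end{proof}

Condition \eqref{type} says that $y(z+\omega)=\chi(\omega)y(z)$ for a character $\chi$ of the lattice, and $\cQ(N)$ lists each character of exact order $N$ once. The function $\Phi$ is determined by the lattice, by $\chi$ and by its polar part $1/z$. Scaling the lattice by $\alpha$, and transporting $\chi$, therefore replaces $\Phi(z)$ by $\alpha^{-1}\Phi(z/\alpha)$ and $\mu_k$ by $\alpha^{-k-1}\mu_k$. It follows that $\widetilde M$ is a homogeneous function of the lattice alone. By \eqref{weight} and \eqref{vinf}, it is a nonzero modular form of weight $\frac12n(n+1)\Psi(N)$ for $SL(2,\Z)$.

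\begin{lemma}\label{lem-ord}
Let $\cB_\tau$ be the set of $B$ for which equation \eqref{lame-alg}, with lattice $\Lambda_\tau$, has monodromy group $D_N$. Then $\operatorname{ord}_\tau\widetilde M=2\,\#\cB_\tau$.
\end{lemma}

\begin{proof}
The map $\wp$ makes $\C\setminus\frac12\Lambda_\tau$ a Galois covering of the set of regular points of \eqref{lame-alg}, with group $\{z\mapsto\pm z+\omega\mid\omega\in\Lambda_\tau\}$. The solutions of \eqref{lame} are single-valued, so the monodromy group $G$ is the image of this group acting on them. Looking at Wronskians, we see that translations have determinant $1$ and $z\mapsto-z$ has determinant $-1$. Hence the translations give an abelian subgroup $T\subset SL(2,\C)$ of index two in $G$.

If $G\cong D_N$, then $T$ has order $N$. So the lattice acts in some basis by $\operatorname{diag}(\chi,\chi^{-1})$, with $\chi$ of exact order $N$. Conversely, suppose that a solution $y\neq 0$ has a character $\chi$ of exact order $N$. In the basis $y,y^*$ the lattice acts by $\operatorname{diag}(\chi,\chi^{-1})$, and the involution $z\mapsto-z$ exchanges the two eigenlines. Thus $G\cong D_N$, and $\chi\ne\chi^{-1}$ are the only characters of solutions.

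By Lemma \ref{lem-key}, exactly $2\,\#\cB_\tau$ factors of $\widetilde M$ therefore vanish at $\tau$. By Theorem \ref{thm-simple}, each vanishes to first order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-count}]
Let $A_\tau:=\{\alpha\in\C^*\mid\alpha\Lambda_\tau=\Lambda_\tau\}/\{\pm1\}$. The valence formula \cite[Chapter VII, Theorem 3]{Serre} states that a nonzero modular form $f$ of weight $k$ satisfies
\[
v_\infty(f)+\sum_{\tau\in SL(2,\Z)\backslash\HH}\frac{\operatorname{ord}_\tau f}{\#A_\tau}=\frac k{12}.
\]
The classes counted by $L_n(N)$ are the orbits of the groups $A_\tau$, $\tau\in SL(2,\Z)\backslash\HH$, acting on $\cB_\tau$ by $B\mapsto\alpha^{-2}B$. So Lemma \ref{lem-ord} and \eqref{vinf} give
\begin{equation}\label{mass}
\sum_{\text{classes}}\frac1{\#\operatorname{Stab}}=\frac12\left(\frac{n(n+1)\Psi(N)}{24}-a_n\phi(N)-b_n\phi(N/2)\right)=:R.
\end{equation}

Suppose that $B\in\cB_\tau$ is fixed by some $\alpha\ne\pm1$ with $\alpha\Lambda_\tau=\Lambda_\tau$. Then $B=0$. If $y(z)$ is a solution with character $\chi$, then $y(\alpha z)$ is also a solution, so $\chi(\alpha\,\cdot)=\chi^{\pm1}$. After replacing $\alpha$ by $-\alpha$ if necessary, $\chi$ is trivial on $(\alpha-1)\Lambda_\tau$. This sublattice has index $|\alpha-1|^2<4$, while $\chi$ has order $N\ge3$. Hence $N=3$, $\alpha=e^{\pm2\pi i/3}$, and the lattice is hexagonal.

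So at most one class has a nontrivial stabilizer. This stabilizer has order $3$, and it can occur only for $N=3$. By \eqref{mass},
\[
L_n(N)=R+\tfrac23\varepsilon,\qquad\varepsilon\in\{0,1\},
\]
with $\varepsilon=0$ for $N>3$. For $N=3$ we have $R=n(n+1)/6-a_n$, which is an integer exactly when $n\not\equiv1\bmod3$. Since $L_n(3)$ is an integer, $\varepsilon=\varepsilon_n(3)$.
\end{proof}

\section{Simplicity of the zeros}\label{sec-4}

Let $\gamma$ be the segment from $-\frac12-\frac\tau2$ to $\frac12-\frac\tau2$. Suppose that $F$ is meromorphic on $\C$, has period $1$, and has poles only in $\Lambda_\tau$. Integration around the parallelogram with vertices $\pm\frac12\pm\frac\tau2$ gives
\begin{equation}\label{res}
2\pi i\operatorname*{Res}_{z=0}F=\int_\gamma\big(F(z)-F(z+\tau)\big)\,dz .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-simple}]
Let $\tau_0$ be a zero. By Lemma \ref{lem-key}, $\ker H(\tau_0)$ is spanned by a vector $c$ with $c_{n-1}=1$. The adjugate of $H(\tau_0)$ is then nonzero and symmetric, and its columns lie in this kernel. So it equals $\kappa\,cc^T$ with $\kappa\ne0$. By Jacobi's formula for the derivative of a determinant,
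\begin{equation}\label{jacobi}
\dot\Delta^{(n)}_{r,s}(\tau_0)=\kappa\,c^T\dot H(\tau_0)\,c.
\end{equation}

Keep $r,s,c$ fixed and let $y=y_c$ vary with $\tau$. Differentiating \eqref{type} gives
\[
\dot y(z+1)=e^{-2\pi is}\dot y(z),\qquad \dot y(z+\tau)=e^{2\pi ir}\big(\dot y(z)-y'(z)\big).
\]
Now put $\tau=\tau_0$ and $F:=\dot y\,y^*$. Then $F$ has period $1$, and
\[
F(z)-F(z+\tau)=y'y^*=\tfrac12\cW+\tfrac12(yy^*)'.
\]
Since $yy^*$ has period $1$, the right side of \eqref{res} is $\cW/2$.

By \eqref{yc}, $\dot y$ is holomorphic at $0$, and for $k\in I_n$ its coefficient of $z^k$ is $-(\dot Hc)_k/k!$. The polar part of $y^*$ is $(-1)^{n-1}\sum_{k\in I_n}k!\,c_kz^{-k-1}$. So the residue of $F$ at $0$ is $(-1)^nc^T\dot Hc$. Now \eqref{res}, \eqref{jacobi} and Lemma \ref{lem-key} yield
\begin{equation}\label{wronskian}
4\pi i\,\dot\Delta^{(n)}_{r,s}(\tau_0)=(-1)^n\kappa\,\cW\ne0.
\end{equation}
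Hence the zero is simple.
\end{proof}

\begin{remark}
The number $\kappa$ is the last diagonal cofactor of $H(\tau_0)$. That is, $\kappa=\Delta^{(n-2)}_{r,s}(\tau_0)$, where $\Delta^{(0)}_{r,s}=\Delta^{(-1)}_{r,s}:=1$. For $n=2$, \eqref{wronskian} becomes $\cW=\frac{4\pi i}3\partial_\tau Z^{(2)}_{r,s}$. Chou, Wang and Wu \cite[Example 2.6]{CWW2} derived this identity from the Kawai--Goldman symplectic formula and asked for an extension to $n\ge3$. Formula \eqref{wronskian} provides one.
\end{remark}

\section{Asymptotics of the determinant}\label{sec-5}

This section proves Theorem \ref{thm-asymp}. Let $(r,s)$ be as in that theorem, let $\operatorname{Im}\tau\ge1$, and put $w:=e^{2\pi ir}$.

For $\lambda\in s+\Z$, apply \eqref{res} to $F(z)=\Phi(z)e^{2\pi i\lambda z}$. Since $F(z+\tau)=wq^\lambda F(z)$, we get $\int_\gamma F\,dz=2\pi i/(1-wq^\lambda)$. These integrals are the Fourier coefficients of $\Phi$ in the strip $-\operatorname{Im}\tau<\operatorname{Im}z<0$. So in this strip, with $t:=-2\pi iz$,
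\[
\frac{\Phi(z)}{2\pi i}=\sum_{\lambda\in s+\Z}\frac{e^{\lambda t}}{1-wq^\lambda}
=\frac{e^{st}}{1-e^t}+\sum_{\lambda\in s+\Z}\rho_\lambda e^{\lambda t},
\]
where
\[
\rho_\lambda:=\frac{wq^\lambda}{1-wq^\lambda}\quad(\lambda\ge0),\qquad
\rho_\lambda:=-\frac{w^{-1}q^{-\lambda}}{1-w^{-1}q^{-\lambda}}\quad(\lambda<0).
\]
We have $\rho_\lambda=O(|q|^{|\lambda|})$ uniformly in $\lambda$ and $\tau$, so the last series converges near $t=0$. The Bernoulli polynomials are defined by $te^{st}/(e^t-1)=\sum_k\mathsf B_k(s)t^k/k!$. Comparing with \eqref{Phi}, we obtain
\begin{equation}\label{mu}
\mu_k=(2\pi i)^{k+1}\bigg(\frac{\mathsf B_{k+1}(s)}{k+1}-\sum_{\lambda\in s+\Z}\rho_\lambda\lambda^k\bigg)\qquad(k\text{ even}),
\end{equation}
with $0^0=1$. Only even $k$ occur in $H$.

\subsection{The case $s\notin\{0,\frac12\}$}

Here $\lambda=0$ does not occur, so the sum in \eqref{mu} tends to $0$ as $\operatorname{Im}\tau\to\infty$. For $0<s<1$ and $m\ge0$ we have the classical integral \cite[(24.7.8)]{DLMF}
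\[
\frac{\mathsf B_{2m+1}(s)}{2m+1}=(-1)^{m+1}\int_0^\infty\frac{\sin(2\pi s)\,x^{2m}\,dx}{\cosh2\pi x-\cos2\pi s}.
\]
Hence, for $j,k\in I_n$,
\[
\mu_{j+k}\longrightarrow-2\pi i\sin(2\pi s)\int_0^\infty\frac{(2\pi x)^j(2\pi x)^k\,dx}{\cosh2\pi x-\cos2\pi s}.
\]
The integrals form the Gram matrix of distinct monomials for a positive weight, and $\sin2\pi s\ne0$. So $\Delta^{(n)}_{r,s}$ has a nonzero limit, as claimed.

\subsection{The case $s\in\{0,\frac12\}$}

Now $r\notin\frac12\Z$. The Bernoulli term in \eqref{mu} vanishes, except for $\mathsf B_1(0)=-\frac12$. Combining the terms $\lambda$ and $-\lambda$, we find
\[
\mu_k=\sum_{\lambda\in s+\Z_{\ge0}}m_\lambda\,(2\pi i\lambda)^k\qquad(k\text{ even}),
\]
where
\[
m_0=\pi\cot\pi r,\qquad m_\lambda=\frac{4\pi\sin(2\pi r)\,q^\lambda}{(1-wq^\lambda)(1-w^{-1}q^\lambda)}\quad(\lambda>0).
\]
Each $m_\lambda$ has order exactly $\lambda$ in $q$. Let $d:=\#I_n=\lceil n/2\rceil$. The Cauchy--Binet formula gives
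\begin{equation}\label{heine}
\Delta^{(n)}_{r,s}=\sum_{\substack{S\subset s+\Z_{\ge0}\\ \#S=d}}V_S^2\prod_{\lambda\in S}m_\lambda,\qquad
V_S:=\det\big((2\pi i\lambda)^j\big)_{\lambda\in S,\,j\in I_n}.
\end{equation}
The series converges absolutely and uniformly for $\operatorname{Im}\tau\ge1$, since $V_S$ grows polynomially and $m_\lambda=O(|q|^\lambda)$.

Up to a nonzero constant, $V_S$ is the Vandermonde determinant of the distinct numbers $\lambda^2$, $\lambda\in S$, multiplied by $\prod_{\lambda\in S}\lambda$ when $n$ is even. So $V_S=0$ exactly when $n$ is even and $0\in S$. Every other term of \eqref{heine} has order $\sum_{\lambda\in S}\lambda$. There is thus a unique term of least order, given by the $d$ smallest admissible values of $\lambda$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
&S&\sum_{\lambda\in S}\lambda\\ \hline
s=0,\ n=2d-1&\{0,1,\dots,d-1\}&d(d-1)/2=a_n\\
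s=0,\ n=2d&\{1,2,\dots,d\}&d(d+1)/2=a_n\\
s=\frac12&\{\frac12,\frac32,\dots,d-\frac12\}&d^2/2=b_n/2
\end{array}
\]
This proves Theorem \ref{thm-asymp}, and with it Theorems \ref{thm-order} and \ref{thm-count}.\qed

\end{document}
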